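# Signature sequences and odd cycles in Ext-quivers

Claude

*Autonomous unpublished manuscript*

Abstract. The Ext-quiver of a $p$-block of a symmetric group has been expected to be bipartite whenever the defect group is abelian. We show that this fails for every prime $p\ge 7$: the principal block of $S_n$, $n=p(p+7)/2-4$, has abelian defect, and its quiver contains an explicit cycle of length 7.

## 1 Introduction

The Ext-quiver of a block has the simple modules as vertices, two of them being joined if they have a non-split extension. A $p$-block of $S_n$ of weight $w$ has abelian defect exactly when $w<p$. Work on blocks of small weight (see [12], [8]) led to the expectation that the quiver is then bipartite. This was proved for weight 2 and for Rouquier blocks by Chuang and Tan [5], and for weight 3 by Fayers and Tan [8]. The absence of loops for odd $p$ is the Kleshchev-Martin conjecture, which has just been proved by Boehmler and Marczinzik; see Brundan, Savage and Webster [3]. As far as we know, the existence of longer odd cycles has remained open. Williamson's counterexamples to James's conjecture [18] do not decide it, since they exhibit new composition factors but do not locate any edge.

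In this paper we construct a cycle of length 7 for each prime $p\geq 7$, in a block of weight $(p+5)/2$. The only prime for which the question remains undecided is $p=5$, with $w=4$.

Bessenrodt and Olsson [1] build the Jantzen-Seitz (JS) partitions along paths in a finite graph, and control each step by signature sequences. Running through a loop of the graph keeps the core and raises the weight. We follow a projective module around one such loop. The relevant signature sequences do not depend on the number of turns, and they show that only one decomposition number in a certain range can differ from its value for the Hecke algebra. A trace which does depend on the number of turns then shows when this happens.

The critical pair of partitions is modelled on Speyer's computer-found counterexample to James's conjecture for the Hecke algebra $H_{24}$ at a fourth root of unity [15]. Up to conjugation and empty runners, his pair is our pair for $K=7$. We do not use his computation.

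Section 2 collects the tools. In section 3 we go around the loop, and in section 4 we exclude all other composition factors. The trace is computed in section 5, and the cycle is given in section 6.

## 2 Preliminaries

Let $p\ge7$ be a prime. All blocks below have weight less than $p$. We consider only partitions with at most five parts, so they are all $p$-regular. We refer to [11] and [13] for branching rules, Specht modules and the Fock space.

A partition $\sigma$ has five *beads* $\sigma_r+5-r$. A bead $hp+j$ with $0\le j<p$ has *height* $h$ and lies on *runner* $j$. The *symbol* $(A_0|\cdots|A_k)$ of $\sigma$ lists the sets of heights on the non-empty runners, from left to right.

**Example.** For $p=7$, the partition $(24,11,7,2,1)$ has beads $28,14,9,3,1$ and symbol $(42|0|1|0)$. We omit commas between heights.

Sliding all beads of a runner to an adjacent empty runner, within $0,\dots,p-1$, is effected by a divided power of induction or restriction. It sends basis vectors of the Fock space to basis vectors and preserves the numbers $d$ and $a$ defined below. So we may compute with symbols, placing the empty runners where we wish.

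For $1\le j\le k$, *wall $j$* separates $A_{j-1}$ from $A_j$. *Wall $0$* separates $A_k$ from $A_0$; a bead crossing it forwards gains 1 in height, and we put $A_{-1}=A_k+1$. *Wall $*$* is wall 0 after an empty last runner has been appended.

The *signature sequence* at wall $j$ is read by decreasing height. It has $+$ for an element of $A_j\setminus A_{j-1}$ and $-$ for an element of $A_{j-1}\setminus A_j$; height 0 is ignored at walls $0$ and $*$. As in [1], an entry is *normal* if the partial sum reaches a new positive maximum there. Let $\varepsilon_j(\sigma)$ be the number of normal entries, and let $\sigma\!\downarrow_j$ be obtained by moving all the corresponding beads back across the wall.

The Fock space operator $f_j$ moves one bead forwards across wall $j$ in all possible ways. If its new height is $h$, the coefficient is $v^N$, where
$$N=|\{h'\in A_{j-1}:h'>h\}|-|\{h'\in A_j:h'>h\}|.\tag{1}$$
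We need $e_j$ only for $j>0$ and $|A_{j-1}|=|A_j|=1$. It then merges the two runners, with coefficient $v^{-1}$, $0$ or $1$ according as the height in $A_j$ is greater than, equal to or less than that in $A_{j-1}$.

Let $\zeta$ be a primitive $p$-th root of unity, and let $L^\tau$ be the simple modules of the Hecke algebra over $\mathbb Q_p(\zeta)$ with parameter $\zeta$. The *adjustment number* $a(\tau,\nu)$ is the multiplicity of $D^\nu$ in a modular reduction of $L^\tau$. The canonical basis vectors
$$G(\nu)=\sum_\sigma d(\sigma,\nu)\,\sigma$$
have $d(\nu,\nu)=1$. Their other coefficients lie in $v\mathbb N[v]$ and vanish unless $\sigma\lhd\nu$.

**Theorem 2.1** [2] *The graded indecomposable projective modules have characters $G(\nu)$ for the Hecke algebra, and*
$$P(\nu)=\sum_{\tau\unlhd\nu}a_v(\tau,\nu)G(\tau)$$
*for $\mathbb F_pS_n$. Here $a_v(\tau,\nu)\in\mathbb N[v^{\pm1}]$ is invariant under $v\mapsto v^{-1}$ and has value $a(\tau,\nu)$ at $v=1$. The operators $e_j,f_j$ send each $G(\nu)$, resp. $P(\nu)$, to a combination of such vectors with coefficients of the same kind.*

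We use this as follows. Let $Q$ be such a combination, and suppose that its coefficients on a set closed upwards under dominance lie in $\mathbb N[v]$. For $\tau$ in that set, the multiplicity of $G(\tau)$ in $Q$ is then the constant term of the coefficient of $\tau$.

The *parity* of $\sigma$ is that of the number of pairs of beads whose smaller member lies on a runner further to the right. A step (1) changes this number by $N$ plus a constant depending on the block and the wall, modulo 2. Every $P(\nu)$ is a summand of a monomial in the $f_j$ applied to $\emptyset$. Hence all exponents in the coefficient of $\sigma$ in $P(\nu)$ or $G(\nu)$ are even if $\sigma$ and $\nu$ have the same parity, and odd otherwise (cf. [16]).

The *Jantzen sum* of $\sigma$ is
$$J(\sigma)=\sum_{b>b'}\ \sum_{t>0}\bigl(\delta(b-b'+t)-\delta(t)\bigr)\,\sigma[b+t,\,b'-t].$$
Here $b,b'$ run through the beads, and $\delta(m)$ is 1 if $p\mid m$ and 0 otherwise. The last factor means that $b,b'$ are replaced as indicated and the beads are reordered, with the sign of the reordering. It is zero if a bead is negative or repeated.

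**Theorem 2.2** [10], [14] *Replacing each $\tau$ in $J(\sigma)$ by $d(\tau,\nu)|_{v=1}$ gives the derivative of $d(\sigma,\nu)$ at $v=1$. Replacing it by $[S^\tau:D^\nu]$ gives $\sum_{i>0}[S^\sigma(i):D^\nu]$, where $S^\sigma(i)$ is the Jantzen filtration in characteristic $p$. The layers of this filtration are self-dual.*

The following rules are standard in work on James's conjecture (cf. [7]).

**Proposition 2.3** *Let $\tau\lhd\nu$ lie in the same block.*

*(i) If $\varepsilon_j(\nu)>\varepsilon_j(\tau)$, then $a(\tau,\nu)=0$.*

*(ii) If $\varepsilon_j(\nu)=\varepsilon_j(\tau)$, then $a(\tau,\nu)=a(\tau\!\downarrow_j,\nu\!\downarrow_j)$.*

*(iii) If $d(\tau,\nu)\in\{0,v\}$ and $a(\sigma,\nu)=0$ for all $\tau\lhd\sigma\lhd\nu$, then $a(\tau,\nu)=0$.*

*(iv) If the weight is at most 4, possibly after removing a common first row, then $a(\tau,\nu)=0$.*

**Proof.** For (i) and (ii), apply the divided powers of restriction of orders $\varepsilon_j(\tau)+1$ and $\varepsilon_j(\tau)$ to the reduction of $L^\tau$. In (iii) the two sums in Theorem 2.2 have the same value, 0 or 1, and this bounds $[S^\tau:D^\nu]$. Part (iv) is James's conjecture in weight at most 4, completed in [7], together with row removal. $\diamond$

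## 3 Projective modules along a loop of JS-partitions

For $K\le (p+7)/2$ let $\mu=\mu_K=(Kp-4)$. This JS-partition is obtained from the core $(p-4)$ by adding the same singular column $K-1$ times to the residue symbol, so it runs around a loop in the graph of [1, Theorem 3.3]. It has weight $K-1$ and symbol $(K0|0|0|0)$.

We write $X$ for the height of the largest bead of a partition, and call the sum of the other four heights its *depth*. In the block of $\mu_K$ the heights sum to $K$, so we need not record the value of $X$. In this block we also omit the bars. Thus
$$\mu=X0000,\qquad\text{and we put}\qquad \lambda=X2010=(X2|0|1|0).$$
Let $\mathcal I$ be the set of partitions of depth at most 3 with at least two beads of height 0. It is closed upwards under dominance. **All vectors below are truncated to $\mathcal I$.** This is compatible with our operators, none of which lowers a height.

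**Proposition 3.1** *For $K\ge6$ the non-zero coefficients of $G(\mu)$ are those in the following table.*

| row | $\sigma$ | $J(\sigma)$ | $d(\sigma,\mu)$ |
|---|---|---|---|
| 1 | X0000 | | $1$ |
| 2 | 1000X | +1 | $v$ |
| 3 | X0010 | +1 | $v$ |
| 4 | 1001X | +2 +3 | $v^2$ |
| 5 | 20X00 | +1 | $v$ |
| 6 | 10X01 | +2 +5 | $v^2$ |
| 7 | X2000 | +5 | $v$ |
| 8 | X0101 | +6 | $v$ |
| 9 | X0110 | +3 +8 | $v^2$ |
| 10 | X1001 | −2 +6 +7 +8 | $v^2$ |
| 11 | 2010X | +5 +8 | $v^2$ |
| 12 | 2100X | +2 +7 +10 +11 | $v+v^3$ |
| 13 | 201X0 | −5 +9 +11 | $v$ |
| 14 | 210X0 | −7 +12 +13 | $v^2$ |
| 15 | 20X10 | +3 +5 −9 +13 | $v^2$ |
| 16 | X0210 | −3 +9 +15 | $v$ |
| 17 | X1020 | +14 | $v$ |
| 18 | X2001 | −7 +12 | $v$ |
| 19 | X1200 | +16 +17 | $v^2$ |
| 20 | X2010 | +7 +14 +15 +16 +17 +18 | $3v^2$ |
| 21 | X2100 | +5 −7 −11 +13 −18 +19 +20 | $v^3$ |

**Proof.** The third column lists, by row number and with signs, those terms of $J(\sigma)$ which occur in the table. For the other 40 partitions in $\mathcal I$ these terms are as follows.

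| $\sigma$ | $J(\sigma)$ | $\sigma$ | $J(\sigma)$ |
|---|---|---|---|
| 100X0, X0001, X0002, X0003 | −1 +2 | 1020X | −2 +6 |
| 10X00, 2000X, 3000X | +1 −2 | 10X02 | +2 −6 |
| X0100, 200X0, 300X0 | −1 +3 | X0201 | −6 +8 |
| X0020, X0030 | +1 −3 | X0102 | −8 +11 |
| X1000 | +2 −3 | X0120 | −9 +13 |
| 1010X, 100X1, 100X2 | −2 +4 | X1002 | −2 −10 +12 |
| 1002X | +2 −4 | 10X10 | −3 +4 −5 +6 |
| X0011, X0012 | +3 −4 | X1010 | −4 −7 +9 +10 |
| 2001X | −3 +4 | X1100 | +7 +8 −9 −10 |
| X0200, X0300 | −1 +5 | 20X01 | −5 +6 −8 +11 |
| 30X00 | +1 −5 | 21X00 | −5 +7 −12 +14 +15 |

There are no such terms for 200X1, 102X0, 10X20, X3000 and X0021. (For $K=6$ the four words which start with $X$ and contain a 3 are omitted.)

We use induction on dominance and Theorem 2.2. A Jantzen sum of value 0 or 1 forces the coefficient $0$ or $v$. The value 2 occurs only for partitions of the parity of $\mu$, where it forces $v^2$. This settles everything except rows 12, 20 and 21. In depth at most 2 it also applies to $K=5$.

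*Row 12.* The value is 4, so by parity the coefficient is $4v$ or $v+v^3$. Put $\Theta=f_0f_3f_2f_1$. Then $G(\mu_K)$ is a summand of $\Theta G(\mu_{K-1})$. The operator $f_0$ produces 2100X from $(2|0|0|X0)$ with exponent 0 and from $(1|0|0|X1)$ with exponent 1. In $f_3f_2f_1G(\mu_{K-1})$ the first has coefficient $2v$, coming from rows 5 and 7. The second can only come from rows 4, 6 and 10, and its coefficient is divisible by $v$. This excludes $4v$.

*Row 20.* The vector $e_3G(\mu)$ is as follows. The last two columns will be used in section 5.

| $i$ | $\omega_i$ | coefficient | $(r,s,c)$ | $T$ |
|---|---|---|---|---|
| 1 | $(10\vert0\vert X0)$ | $1$ | $(0,K-1,K-1)$ | $K-1$ |
| 2 | $(X0\vert0\vert10)$ | $v$ | $(0,1,K-1)$ | 0 |
| 3 | $(10\vert0\vert X1)$ | $v$ | $(0,K-1,2K-3)$ | $K-2$ |
| 4 | $(10\vert X\vert10)$ | $v$ | $(K-2,1,2K-3)$ | 1 |
| 5 | $(X0\vert1\vert10)$ | $1+v^2$ | $(1,1,2K-3)$ | 1 |
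| 6 | $(X1\vert0\vert10)$ | $v$ | $(0,1,2K-3)$ | 1 |
| 7 | $(20\vert1\vert X0)$ | $2v$ | $(1,K-3,3K-7)$ | $K-3$ |
| 8 | $(21\vert0\vert X0)$ | $1+2v^2$ | $(0,K-3,3K-7)$ | $2K-6$ |
| 9 | $(20\vert X\vert10)$ | $v^2$ | $(K-3,1,3K-7)$ | 0 |
| 10 | $(X0\vert2\vert10)$ | $v$ | $(2,1,3K-7)$ | 0 |
| 11 | $(X1\vert0\vert20)$ | $v$ | $(0,2,3K-7)$ | 0 |
| 12 | $(X2\vert0\vert10)$ | $1+d(\lambda,\mu)$ | $(0,1,3K-7)$ | 1 |

Hence
$$e_3G(\mu)=G(\omega_1)+G(\omega_5)+G(\omega_8)+G(\omega_{12}).\tag{2}$$
The partitions $\omega_i$ with $i=5,6,7,8,10,11$ occur in Jantzen sums as follows: $+5$ for $\omega_6,\omega_7,\omega_{10}$; $+6+7$ for $\omega_8$; $-5+7$ for $\omega_9$ and $(X0|1|20)$; $-6+8$ for $\omega_{11}$; and $+8+10+11$ for $\omega_{12}$. With parity this gives
$$G(\omega_5)=\omega_5+v(\omega_6+\omega_7+\omega_{10})+v^2(\omega_8+\omega_{12}),\qquad G(\omega_8)=\omega_8+v\omega_{11}+v^2\omega_{12}.$$
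So $d(\lambda,\mu)-2v^2$ is an even polynomial in $v\mathbb N[v]$ with derivative 2 at $v=1$, and $d(\lambda,\mu)=3v^2$. By subtraction,
$$G(\omega_1)=\omega_1+v(\omega_2+\omega_3+\omega_4+\omega_7)+v^2(\omega_5+\omega_8+\omega_9+\omega_{12}).$$

*Row 21.* The coefficient is $3v$ or $v^3$. Put
$$\beta=(X0|10|0),\quad\gamma=(20|X1|0),\quad\eta=(X1|20|0),\quad\kappa=(X2|10|0).$$
The constant terms of $e_2G(\mu)$ come from rows 3, 13 and 17, so
$$e_2G(\mu)=G(\beta)+G(\gamma)+G(\eta).\tag{3}$$
In this vector $\eta$ has coefficient $1+v^2$, and $\kappa$ has coefficient $3v+d(X2100,\mu)$.

Theorem 2.2 gives $G(\eta)=\eta+v\kappa$ and $G((X20|1|0))=(X20|1|0)+v(X21|0|0)$. Applying $f_1$ to the latter we obtain
$$G(\gamma)=\gamma+v(X0|21|0)+v(21|X0|0)+v^2\eta+(v+v^3)\kappa .$$
The term $v^3\kappa$ forces $d(X2100,\mu)=v^3$. We note for later use that
$$d(\eta,\beta)=0,\qquad d(\kappa,\beta)=v.\tag{4}$$
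$\diamond$

We now make one turn around the loop.

**Lemma 3.2** *Let $K\ge6$ and $m\in\mathbb N$. All coefficients of $\Theta(G(\mu_K)+mG(\lambda))$ lie in $\mathbb N[v]$. A constant term occurs exactly at*
$$\mu,\quad X0001,\quad X0200,\quad X0120,\quad X1002,\quad\lambda .$$

**Proof.** We have $G(\lambda)=\lambda+v\,X2100$. Each of the four steps moves one bead from the only runner with two beads.

If we start in depth 3, the last step must move $X$, or we leave $\mathcal I$. For rows 16–21 every step must therefore move $X$, and these terms are simply reproduced.

For the other rows, (1) shows that a negative exponent arises only when the higher bead of the pair lands on the runner of $X$. This exponent is $-1$, and it occurs at most once. So only coefficients containing $1$ or $v$ matter. Row 1 gives $\mu+v\,1000X$. A term $v$ gives a constant exactly when one step has exponent $-1$ and the others have exponent 0. By (1), this is impossible for rows 3 and 7. Rows 2, 5, 8 and 12 give X0001, X0200, $\lambda$ and X1002, respectively, and row 13 gives X0120 and $\lambda$. $\diamond$

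**Theorem 3.4** *For $6\le K\le(p+7)/2$ we have $P(\mu_K)=G(\mu_K)+m_KG(\lambda)$ with $m_K\in\mathbb N$.*

**Proof.** Let $K=6$. The partition $\mu\!\downarrow_0$ has weight 4, so $P(\mu)$ is a summand of $f_0G(\mu\!\downarrow_0)$. By (1) this vector has coefficients in $\mathbb N[v]$. Apart from $\mu$, a constant term requires that the higher bead of the pair lands on a runner with a still higher bead. In $\mathcal I$ this leaves X2000, X3000, X2100 and $\lambda$. The first two are excluded by 2.3(iii), and X2100 by parity.

For the inductive step, $P(\mu_{K+1})$ is a summand of $\Theta P(\mu_K)$. The four middle partitions in Lemma 3.2 have coefficient 0 in $G(\mu)$, and none of them is dominated by $\lambda$. So they are excluded by 2.3(iii). $\diamond$

## 4 Signature sequences and adjustment numbers

From now on $K=(p+7)/2\ge7$ and $m=m_K$.

**Lemma 4.1** *Let $\tau$ be one of the partitions below, and suppose that $a(\tau,\nu)\ne0$ with $\nu\neq\tau$. Then $\nu=Xs_0s_1s_2s_3$ has smaller depth than $\tau$, and the following holds.*

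*(a) For $\tau=X2000,\ X1100,\ X2100$ we have $s_0\ge s_1\ge s_2\ge s_3$.*

*(b) For $\tau=X1001,\ X2001$ we have $s_0\ge s_1\ge s_2$.*

*(c) For $\tau=X1010,\ X2010$ we have $s_0\ge s_1\ge s_2\ge s_3$ or $s_0\ge s_1<s_2$.*

**Proof.** Add a good node to $\tau$ at walls 1, 2 and 3 in turn. Before the step at wall $j$ we have $\varepsilon_j=0$, and after it $\varepsilon_j=1$. By 2.3(i) and (ii) the same is true of $\nu$, and the adjustment number does not change.

If the bead $X$ of $\nu$ were on a runner $j>0$, it would give $\varepsilon_j>0$ before that step. So it is on runner 0, and 2.3(iv) shows that $\nu$ has smaller depth. During the three steps this bead stops on the first runner $j$ with $s_j<s_{j+1}$, and it reaches runner 3 if there is none. It is normal at wall $j$ if it ends on runner $j$.

In case (a), the partition obtained from $\tau$ has $\varepsilon_0=\varepsilon_1=\varepsilon_2=0$. In case (b) it is $(h|0|X|10)$ with $h\in\{1,2\}$, and $\varepsilon_0=\varepsilon_1=0$. In case (c) it is $(h|X|0|10)$, and $\varepsilon_0=\varepsilon_2=0$. Now apply 2.3(i). $\diamond$

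**Theorem 4.2** *For $\tau=X2000$, $X1001$, $X1010$, $X1100$, $X2100$, the module $L^\tau$ remains irreducible modulo $p$. The reduction of $L^\lambda$ has the composition factors $D^\lambda$ once and $D^\mu$ with multiplicity $m$, and no others.*

**Proof.** Theorem 3.4 deals with $\nu=\mu$. We go through the other partitions $\nu$ allowed by Lemma 4.1, noting that X1100 does not dominate $\lambda$.

**Case 1.** In the following table we apply 2.3(ii) at the walls listed, renumbering the runners after each step. We arrive at the pair obtained from $(\sigma,\mu_{K'})$ by $\downarrow_0$, followed in lines 2 and 5 by $\downarrow_3$, for some $K'<K$. Rule 2.3(ii) applies to these steps as well.

| $\tau$ | $\nu$ | walls | $\sigma$ |
|---|---|---|---|
| $Xs_0s_1s_2s_3$, any of the six | X1000 | $*$ | $Xs_1s_2s_3(s_0-1)$ |
| X2100 | X1100 | $*,*$ | X0010 |
| X2100 | X2000 | $0,2,1,*$ | X0100 |
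| X2010 | X2000 | $0,2,1,*$ | X0010 |
| X2010 | X1010 | $*,1,*$ | X0010 |
| X1001 | X0001 | $0,3,2,1,*$ | X0100 |

Each $\sigma$ has depth at most 2. So $a(\sigma,\mu_{K'})=0$, by Theorem 3.4 if $K'\ge6$ and by 2.3(iv) otherwise.

**Case 2.** $\nu=X0010$, and $\tau=X1010$ or $\lambda$.

At wall 2 we have $\nu\!\downarrow_2=\beta$, so it suffices to prove $P(\beta)=G(\beta)$. By (3), $P(\beta)$ is a summand of
$$e_2P(\mu)=G(\beta)+G(\gamma)+G(\eta)+m(v+v^{-1})G(\kappa).$$
Wall 0 takes $(\gamma,\beta)$ to the pair $(0|X1|10)$, $(0|10|X0)$, for which $\varepsilon_2$ has the values 0 and 1. Hence $a(\gamma,\beta)=0$. Then (4) and 2.3(iii) exclude $\eta$ and $\kappa$.

**Case 3.** $\nu=X0011$ and $\tau=\lambda$.

Wall 2 gives the pair $(X2|10|0)$, $(X0|10|1)$. Using 2.3(ii) backwards at wall 2 and then at wall 1, we reach $(2|X0|10)$, $(X|10|10)$. Here $\varepsilon_0$ has the values 0 and 1.

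**Case 4.** $\nu=X0020$ and $\tau=\lambda$.

Put $\xi=X0200$. We know that $a(\xi,\mu)=0$, and $a(\xi,X0001)=0$ by 2.3(i) at wall 3. By Lemma 3.2, $P(\xi)$ is therefore a summand of $\Theta P(\mu_{K-1})$, so its coefficients lie in $\mathbb N[v]$. Lemma 4.1 gives $a(\lambda,\xi)=a(X2100,\xi)=0$. By parity, the coefficients of $\lambda$ and X2100 in $P(\xi)$ are then divisible by $v^2$ and $v$, respectively. So the coefficient of $\kappa=\lambda\!\downarrow_2$ in $e_2P(\xi)$ lies in $v\mathbb N[v]$.

The two-part partition $\nu\!\downarrow_2=(X0|20|0)$ has coefficient 1 in $e_2P(\xi)$, and no term has a longer first row. Hence $P(\nu\!\downarrow_2)$ is a summand, and $a(\kappa,\nu\!\downarrow_2)=0$. $\diamond$

## 5 A trace computation

It remains to determine $m$. Let $n=Kp-4$, and place the beads on runners $0,1,2,3$. Put
$$\mathcal O=\mathbb Z_p[[q-1]],\qquad \hbar=1+q+\dots+q^{p-1},$$
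so that $\mathcal O/\hbar=\mathbb Z_p[\zeta]$. Let $A$ be the completed localization of $\mathcal O$ at $\hbar$. We use the Hecke algebras $H_n$ with parameter $q$ over these rings.

Over $A$, the algebra $H_n$ is the completion of a graded cellular algebra over a polynomial ring in one variable of degree 2. The variable is a uniformizer of $A$, the cell modules are forms of the Specht modules, and setting the variable equal to zero gives the grading of Theorem 2.1; see [9], [17], [6].

For a projective module $Q$ put $Q_\sigma=\operatorname{Hom}(Q,S^\sigma)$. We call a function on the partitions in a block *affine* if it is a linear combination of 1, the sums of the heights on the individual runners, and the sum of the squares of all heights.

**Lemma 5.1** *Let $Q$ be the indecomposable projective $H_n(A)$-module with label $\nu$, and let $y$ lie in the radical of $\operatorname{End}Q$. Suppose that $d(\sigma,\nu)\in\{0,1,v,v^2\}$ for all $\sigma\unrhd\tau$. For those $\sigma$ with $Q_\sigma\neq0$, let $y$ act on $Q_\sigma$ by $t(\sigma)\hbar$ modulo $\hbar^2$. If $t$ agrees with an affine function wherever $d(\sigma,\nu)\in\{1,v\}$, then it also does so wherever $d(\sigma,\nu)=v^2$.*

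**Proof.** Up to a constant, an affine function $z$ is a sum over the nodes of a function of the content which has degree at most 1 on each residue class. So some symmetric expression in the Jucys-Murphy elements acts on $S^\sigma$ by $z(\sigma)\hbar$ modulo $\hbar^2$. Subtracting it, we may assume $z=0$.

The graded algebra underlying $\operatorname{End}Q$ lives in even non-negative degrees. An element of degree $2k$ has a homogeneous characteristic polynomial, so its eigenvalues are constants times the $k$-th power of the variable. We may therefore replace $y$ by its component of degree 2, which is zero on $Q_\sigma$ exactly when $t(\sigma)=0$.

Suppose that $\sigma\unrhd\tau$ is maximal with $t(\sigma)\ne0$. Then $y$ gives a non-zero element of degree 2 in the cell subquotient of $\operatorname{End}Q$ belonging to $\sigma$. This is impossible, because that subquotient is free of graded rank $d(\sigma,\nu)^2=v^4$. $\diamond$

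Let $E$ and $F$ be restriction and induction at wall 3, and let $Q$ be the projective $H_n(A)$-module with label $\mu$. Let $L_n$ be the Jucys-Murphy element whose eigenvalues are the powers of $q$ given by the contents. Then
$$x=(q^2L_n-1)/(q-1)$$
is defined over $\mathcal O$ and gives an endomorphism of $E$ and of $F$. On a node coming from a bead of height $h$ it acts by $(q^{ph}-1)/(q-1)\equiv h\hbar$ modulo $\hbar^2$.

By (2), $EQ$ has one summand for each of the labels $\omega_1,\omega_5,\omega_8,\omega_{12}$, and no other with a label in $\mathcal I$. Choose orthogonal idempotents $\pi_i$ for these summands, and let $t_i$ be the function belonging to $\pi_ix\pi_i$ as in Lemma 5.1.

**Proposition 5.2** *We have*
$$t_{12}(\omega_{12})=\frac{3(2K-7)(K-4)}{(K-2)(K-5)}.$$

**Proof.** Let $h^+>h^-$ be the heights on the last runner of $\omega$, and let $\omega^\pm$ be obtained by moving the bead of height $h^\pm$ across wall 3. Over the field of fractions, $(EQ)_\omega=Q_{\omega^+}\oplus Q_{\omega^-}$. Taking the trace of $x$ gives
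$$\sum_i t_i(\omega)=h^+\operatorname{rank}Q_{\omega^+}+h^-\operatorname{rank}Q_{\omega^-}=:T(\omega).\tag{5}$$
The values of $T$ are listed in the table of the $\omega_i$. That table also gives three affine functions: the height $r$ on the middle runner, $s=h^++h^-$, and $c=\frac12(K^2-\sum h^2)$.

At $\omega_1,\dots,\omega_4$ only $t_1$ contributes to (5), and there it agrees with
$$z=\frac{2r+(K-1)s-c}{K-2}.$$
By Lemma 5.1, $t_1(\omega_5)=z(\omega_5)=\frac{4-K}{K-2}$. So $t_5(\omega_5)=\frac{2K-6}{K-2}$.

Next we show that $t_5(\omega_7)=t_5(\omega_5)$. Let $y\in\operatorname{End}Q$ be the relative trace of $\pi_5$ from $H_{n-1}$ to $H_n$. By the Schur relations, $y$ acts on $Q_{\omega^\pm}$ as the corresponding diagonal block of $\pi_5$, multiplied by the quotient of the Schur elements of $\omega^\pm$ and $\omega$. By the hook formula this quotient is
$$q^{k}\prod_{k'}(q^k-q^{k'})\Big/\prod_{k''}(q^k-q^{k''}).$$
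Here $k$ is the content of the added node, $k'$ runs through the contents of the other addable nodes of $\omega$, and $k''$ through those of its removable nodes. Exactly one factor is divisible by $\hbar$. Modulo $\hbar$, the remaining product depends only on the number of addable minus removable nodes of each residue, hence only on the block. So for $\omega^+$ the quotient is $u(h^+-h^-)\hbar$ modulo $\hbar^2$, with a constant $u\ne0$.

The function belonging to $y/u$ therefore vanishes in rows 1, 2, 3 and 5 of Proposition 3.1. It has the value $t_5(\omega_5)$ in row 8 and $t_5(\omega_7)$ in row 11. Take as coordinates the heights on runners $1,2,3$ and $c$. Row 1 is the origin. The rows with coefficient $v$ which dominate row 11 are 2, 3, 5 and 8, and they give the independent vectors
$$(K-1)(0,0,1,1),\quad(0,1,0,K-1),\quad(K-2)(1,0,0,2),\quad(1,0,1,2K-3).$$
Row 11 gives the last of these plus $(K-4)(0,0,1,1)$. Lemma 5.1 now proves the claim.

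By (5) it follows that $t_1(\omega_7)=\frac{(K-3)(K-4)}{K-2}=z(\omega_7)$. So $t_1=z$ on all terms of $G(\omega_1)$, and
$$t_1(\omega_8)=K-5,\qquad t_1(\omega_{12})=-\tfrac{2K-6}{K-2}.$$

Also $t_5(\omega_6)=1$ and $t_5(\omega_{10})=0$ by (5). The points $\omega_5,\omega_6,\omega_7,\omega_{10}$ are affinely independent, so $t_5$ is affine. Comparing $\omega_5$ with $\omega_6$, we see that its coefficient of $r$ is $\frac{K-4}{K-2}$. Hence
$$t_5(\omega_8)=1,\qquad t_5(\omega_{12})=-\tfrac{2K-8}{K-2}.$$

Now (5) gives $t_8(\omega_8)=K-2$ and $t_8(\omega_{11})=0$. So $t_8=\frac{K-2}{K-5}(s-2)$ by Lemma 5.1. Finally,
$$t_{12}(\omega_{12})=1+\frac{4K-14}{K-2}+\frac{K-2}{K-5},$$
which is the stated value. $\diamond$

**Remark.** The value at $\omega_9$ was not used, and it provides a check: $z(\omega_9)=0=T(\omega_9)$.

**Theorem 5.3** *For $K=(p+7)/2$ we have $m=1$.*

**Proof.** Put $\omega=\omega_{12}$ and $\theta=X2001$, so that $\omega^+=\theta$ and $\omega^-=\lambda$. Over $\mathcal O$ we have the branching sequence
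$$0\to S^\lambda\to FS^\omega\to S^\theta\to0 .$$
The Specht form on $S^\omega$ induces a symmetric invariant form $B$ on $FS^\omega$, for which $x$ is self-adjoint. Over a field, $B$ is the pull-back of a non-degenerate form on the module induced from the simple head of $S^\omega$.

Let $e\in H_n(\mathcal O)$ be a primitive idempotent belonging to $D^\mu$. Since 2 is invertible, we may take it fixed by the standard anti-involution. Put $M=eFS^\omega$. By Theorem 3.4, $eS^\theta$ has rank 1, so we have a surjection $\ell:M\to\mathcal O$ with kernel $eS^\lambda$.

First we reduce to $\mathbb F_p$. The hyperplane $eS^\lambda$ becomes isotropic, because $eD^\lambda=0$. So $B$ has rank at most 2 on the reduction of $M$. This rank is $[FD^\omega:D^\mu]$, which is the multiplicity of $P(\omega)$ in
$$e_3P(\mu)=G(\omega_1)+G(\omega_5)+G(\omega_8)+(1+m)G(\omega).$$
Lemma 4.1(b) gives $a(\theta,\nu)=0$ for $\nu=1000X$, $X0101$, $2100X$. By 2.3(ii), $a(\omega,\omega_i)=0$ for $i=1,5,8$. The multiplicity is thus $1+m$, and $m\le1$.

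Suppose that $m=0$. Then $e$ annihilates every $L^\sigma$ with $\sigma\in\mathcal I$, $\sigma\ne\mu$, and $M\otimes A=(EQ)_\omega$. Modulo $\hbar$ the form $B$ has rank 1 on $M$ by (2), and $eS^\lambda$ is isotropic. Hence
$$B(y,y')\equiv b\,\ell(y)\ell(y')\pmod\hbar,\qquad 0\neq b\in\mathbb Z_p[\zeta].$$

Since $x$ vanishes on $S^\lambda$, the form $B(xy,y')$ descends to a multiple of the Specht form on $S^\theta$. The multiplier is a unit of $\mathcal O$. Indeed, the signature sequence of $\omega$ at wall 3 is $--$, so $x$ is non-zero on $FD^\omega$ in characteristic $p$ [4, Proposition 5.20].

The Gram determinant of $S^\theta$ is a unit times a power of $\hbar$, as no hook length is divisible by $p^2$ [10]. The same holds for its orthogonal summand $eS^\theta$, and here the exponent is the value 1 of the Jantzen sum in row 18. Thus
$$B(xy,y')=u\hbar\,\ell(y)\ell(y')\quad\text{on }M,\qquad u\in\mathcal O^\times .$$

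The projection $H_n\to H_{n-1}$ gives $EQ$ a non-degenerate hermitian form. The resulting involution of $\operatorname{End}EQ$ induces adjunction with respect to $B$. The simple modules are self-dual and our four summands have multiplicity one, so we may choose the $\pi_i$ self-adjoint. If $y$ spans the image of $\pi_{12}$ on $M\otimes A$, then $\pi_{12}x\pi_{12}$ acts on it by $B(xy,y)/B(y,y)$. Therefore $t_{12}(\omega)$ is a unit divided by $b$, and its $p$-adic valuation is at most 0.

On the other hand $2K-7=p$, while $K-2$ and $K-5$ are prime to $p$. So Proposition 5.2 shows that this valuation is positive, a contradiction. $\diamond$

## 6 The odd cycle

**Theorem 6.1** *Let $p\ge7$ be a prime and $n=p(p+7)/2-4$. The principal $p$-block of $S_n$ has weight $(p+5)/2<p$. The simple modules labelled by*
$$\begin{gathered}(n),\quad(n-3p,\,2p-3,\,p,\,2,\,1),\quad(n-3p,\,2p-3,\,p-1,\,2,\,2),\\ (n-2p,\,p-2,\,p-2,\,2,\,2),\quad(n-2p,\,p-1,\,p-2,\,2,\,1),\\ (n-2p,\,p,\,p-2,\,1,\,1),\quad(n-2p,\,2p-3,\,1,\,1,\,1)\end{gathered}$$
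*form, in this order, a cycle in its Ext-quiver. In particular, the quiver is not bipartite.*

**Proof.** These partitions are $\mu$, $\lambda$, X2100, X1100, X1010, X1001 and X2000. By Theorems 4.2 and 5.3, the image of the Specht lattice in $L^\lambda$ reduces to a module with simple head $D^\lambda$ and radical $D^\mu$. So $\mu$ and $\lambda$ are joined.

We claim that $d(\sigma,\tau)=v$ for the six pairs
$$(X2100,\lambda),\ (X2100,X1100),\ (X1100,X1010),\ (X1010,X1001),\ (X1001,X2000),\ (X2000,\mu).$$
The last is row 7. For the second, the terms of $J(X2100)$ dominated by X1100 are $21X00+X1200$. The corresponding parts of their own Jantzen sums are $X1100$ and $21X00-X1100$, so their coefficients in $G(X1100)$ are $v$ and $0$. In the other four cases the only term of $J(\sigma)$ dominated by $\tau$ is $+\tau$. Theorem 2.2 gives the claim.

For each of these pairs, the grading shows that the Specht module $S^\sigma$ of the Hecke algebra has a quotient with exactly the two factors $L^\sigma$ and $L^\tau$. The image of the Specht lattice in it reduces to a quotient $U$ of $S^\sigma$ over $\mathbb F_p$, with simple head $D^\sigma$. For the last five pairs $U$ has length 2 by Theorem 4.2, and we obtain an edge.

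For $\sigma=X2100$ and $\tau=\lambda$, the radical $R$ of $U$ has the two factors $D^\lambda$ and $D^\mu$. Suppose that $\sigma$ and $\lambda$ are not joined. Then $R$ is uniserial with head $D^\mu$ and socle $D^\lambda$.

Let $N=S^\sigma(1)/S^\sigma(2)$. By Theorem 2.2, $D^\lambda$ occurs once in $N$ and not in $S^\sigma(2)$. So $S^\sigma(2)$ maps to zero in $U$, and $R$ is a quotient of $N$. As $m=1$, Theorem 3.4 and row 21 give
$$[S^\sigma:D^\mu]=2,\qquad \sum_{i>0}[S^\sigma(i):D^\mu]=4 .$$
Hence $D^\mu$ also occurs only once in $N$. Since $N$ is self-dual, we have maps $R^*\hookrightarrow N\twoheadrightarrow R$. The kernel of the second has neither $D^\lambda$ nor $D^\mu$ as a factor, so the composite is an isomorphism. This is impossible, as $R$ and $R^*$ have different heads. So $\sigma$ and $\lambda$ are joined, and the cycle is complete. $\diamond$

**Example.** For $p=7$ the cycle lies in the principal block of $S_{45}$, which has weight 6. Its vertices are
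$$(45),\ (24,11,7,2,1),\ (24,11,6,2^2),\ (31,5^2,2^2),\ (31,6,5,2,1),\ (31,7,5,1^2),\ (31,11,1^3).$$
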